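\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\csp}{\textup{CSP}}
\newcommand{\gad}{\textup{GAD}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{No dichotomy for constraint satisfaction\\ with a total cardinality constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite constraint language $\Gamma$, the constraint satisfaction
problem (CSP) over $\Gamma$ is either in P or NP-complete. Bulatov and Marx
showed that the same is true if the input also prescribes how many times each
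value is used, and they asked about more expressive cardinality requirements.
We study one of these: a {\em total cardinality constraint} fixes a set $S$ of
values and requires that exactly $k$ variables take values in $S$.

We show that, under standard assumptions, a single constraint of this kind
destroys the dichotomy. We give an explicit digraph $H$ and a set $S$ of its
vertices such that deciding whether an $n$-vertex digraph has a homomorphism to
$H$ sending exactly $k$ vertices into $S$ takes time $2^{O(\log^4 n)}$, yet is
W[1]-hard parameterized by $k$. This problem is not in P unless FPT${}={}$W[1],
and it is not NP-hard unless all of NP can be solved in quasi-polynomial time.
If the global constraint may be a linear equation, then the dichotomy fails
already on three values.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of the constraint satisfaction problem (CSP) consists of variables
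and constraints, each of which restricts the values on a tuple of variables to a
given relation. Fixing a finite set $\Gamma$ of admissible relations over a
finite domain $D$ gives the problem $\csp(\Gamma)$. Schaefer~\cite{Sch78} showed
that for $|D|=2$ every such problem is in P or NP-complete. Feder and
Vardi~\cite{FV98} conjectured the same for all finite domains, and their
conjecture was proved by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20}. The
dichotomy persists if we look for a solution that minimizes a sum of cost
functions~\cite{KO15,KKR17}. So the problems of intermediate complexity, which
exist by Ladner's theorem~\cite{Lad75} if P${}\neq{}$NP, do not occur in these
families.

Many problems require in addition that values are used a prescribed number of
times. Creignou, Schnoor, and Schnoor~\cite{CSS10} proved a dichotomy for
Boolean CSPs in which the number of ones is given. Bulatov and Marx~\cite{BM10}
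extended it to every finite domain, for {\em global cardinality constraints}
that prescribe the number of occurrences of every value. In their concluding
remarks they raised several more expressive variants, among them constraints on
the total cardinality of a subset of the values. This variant is our subject.
For a fixed set $S\subseteq D$, the problem $\csp(\Gamma;S)$ asks, given an
instance of $\csp(\Gamma)$ and an integer $k$, for a satisfying assignment in
which exactly $k$ variables take values in $S$. It does not matter which values
of $S$ these variables take, or which values the other variables take
(see Example~\ref{exa:problems}). In the terminology of Papadimitriou and
Yannakakis~\cite{PY82}, this is the {\em exact} version of minimizing the number
of variables with values in $S$.

For $S=\emptyset$ we get $\csp(\Gamma)$ back, so a dichotomy for
$\csp(\Gamma;S)$ was out of reach while the Feder--Vardi conjecture was open.
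Now the plain problem, the minimization problem, and the problem with all
cardinalities prescribed are all classified. Is every $\csp(\Gamma;S)$ also in P
or NP-complete?

Our approach comes from a later paper of Bulatov and Marx~\cite{BM14}, on the
parameterized complexity of CSPs in which exactly $k$ variables are nonzero.
Their hardness proofs replace variables by {\em bags} of variables, and they
choose the sizes of the bags so that the one number $k$ can be reached only by
using exactly one bag of each size. A single global constraint thus simulates
many counters. The bag sizes are exponential in the number of counters. This
costs nothing in a parameterized reduction, but a polynomial-time reduction can
afford only logarithmically many counters. We exploit this difference. We design
a constraint that expresses something hard when it is given a counter of its own,
but not when many copies of it share a counter.

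Failures of dichotomy are known for other versions of the CSP, in particular for
infinite domains and for restrictions on the structure of the instance
\cite{BG08,Gro07}. There the infinite object that defines the problem can be
used for padding or diagonalization. For a fixed finite language, the closest
work that we know is due to Brakensiek, Gopi, and Guruswami~\cite{BGG19}. They
prove conditional superpolynomial lower bounds for Horn formulas with the number
of ones prescribed modulo a composite number, but their subexponential algorithm
for this problem rests on a conjecture. In our examples the upper bounds are
unconditional.

\textbf{Results.}
We answer the question in the negative, already for a language that consists of
a single binary relation, that is, a digraph.

\begin{theorem}\label{th:main}
There is an acyclic digraph $H$ on $104$ vertices and a set $S\subseteq V(H)$
such that $\csp(H;S)$ can be solved in time $2^{O(\log^4 n)}$ on instances with
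$n$ variables and is \textup{W[1]}-hard parameterized by $k$.
\end{theorem}

Consequently, $\csp(H;S)$ is not in P unless FPT${}={}$W[1], and it is not
NP-hard, even under Turing reductions, unless every problem in NP can be solved
in quasi-polynomial time. Our algorithm finds all feasible values of $k$. Hence
the same conclusion holds if the input gives two upper bounds instead, one for
the number of variables in $S$ and one for the number outside $S$.

The phenomenon is easier to see if the global constraint is a linear equation.
For a function $c:D\to\nat$, let $\csp(\Gamma;c)$ ask for a satisfying
assignment $f$ with $\sum_v c(f(v))=k$. On two values this family has a
dichotomy by~\cite{Sch78,CSS10}. On three values it does not, under the same
assumptions.

\begin{theorem}\label{th:linear}
Let $D=\{0,1,2\}$, let $\Gamma$ consist of the equality relation and the
relation $R=D^2\setminus\{(1,1)\}$, and let $c(a)=a$. Then $\csp(\Gamma;c)$ can
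be solved in time $n^{O(\log n)}$. It is \textup{W[1]}-hard parameterized by
$k$, and \textsc{Log-Clique} reduces to it in polynomial time.
\end{theorem}

In Theorem~\ref{th:linear}, the only constrained value, 1, is the average of the
unconstrained values 0 and 2. An exchange argument then shows that it is never
needed more than logarithmically often. This cannot work for a total
cardinality constraint. There a gadget contributes a 0-1 vector, which records
which of its variables lie in $S$, and a 0-1 vector is never an average of other
0-1 vectors. Every state of a gadget may therefore be needed in bulk.

We use a weaker property, {\em additivity}. A gadget is attached to two Boolean
variables, and we require that the convex hull of its possible contributions
depends additively on them. We show that this is enough for a quasi-polynomial
algorithm: after a polylogarithmic number of gadgets has been guessed, all other
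gadgets can be made to behave linearly. The proof adapts the counting of
shattered sets by which Alon, Hanneke, Holzman, and Moran~\cite{AHHM21} obtained
a quasi-polynomial Sauer--Shelah lemma for partial concept classes. For the
digraphs built from such gadgets, additivity is exactly what separates
quasi-polynomial time from NP-completeness (Theorem~\ref{th:family}). Finally,
we exhibit an additive gadget with a state that is not a disjoint union of its
other states, and the bags of~\cite{BM14} turn this into W[1]-hardness.

We do not classify all the problems $\csp(\Gamma;S)$. In particular, we leave
open whether each of them is either NP-complete or solvable in quasi-polynomial
time.

\textbf{Organization.}
Section~\ref{sec:prelim} fixes the notation and the results that we quote.
Section~\ref{sec:properties} introduces gadgets and proves their combinatorial
properties. Theorem~\ref{th:linear} is proved in Section~\ref{sec:linear}, which
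needs only Lemma~\ref{lem:bags} and can be read first. Theorem~\ref{th:main} is
proved in Section~\ref{sec:total}. Each of these two sections gives the
algorithm and then the hardness proof. Examples are collected in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $\nat=\{0,1,\dots\}$, and $\ang{\cdot,\cdot}$
denotes the inner product. Logarithms are binary. A {\em constraint language}
$\Gamma$ is a finite set of relations on a finite set $D$. An instance of
$\csp(\Gamma)$ has a set of variables and a set of constraints, each formed by a
relation of $\Gamma$ and a tuple of variables of matching length. An assignment
of values to the variables is {\em satisfying} if it maps each of these tuples
into its relation. We identify a digraph $H$ with the language containing only
its arc relation. An instance is then a digraph $G$, and the satisfying
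assignments are the homomorphisms from $G$ to $H$. The problems
$\csp(\Gamma;S)$ and $\csp(\Gamma;c)$ are clearly in NP.

We use two classical facts.
\begin{itemize}
\item {\em Gordan's theorem} (see~\cite{Sch86}). For
$d_1,\dots,d_p\in\mathbb{Z}^r$, either some $\lambda\in\mathbb{R}^r$ satisfies
$\ang{\lambda,d_j}>0$ for all $j$, or $\sum_j n_jd_j=0$ for some
$n_1,\dots,n_p\in\nat$ that are not all zero.
\item {\em The sunflower lemma}~\cite{ER60}. Among more than $p!\,(q-1)^p$
distinct sets of size $p$, there are $q$ sets whose pairwise intersections are
all the same.
\end{itemize}

\subsection{Reductions}

A parameterized reduction runs in time $f(t)\cdot n^{O(1)}$ on instances of size
$n$ and parameter $t$, and it produces an equivalent instance with parameter at
most $f(t)$, for some computable $f$. A W[1]-hard problem has no polynomial-time
algorithm unless FPT${}={}$W[1]; see~\cite{DF99}. We reduce from the following
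problems.
\begin{itemize}
\item \textsc{Clique}: given a graph and an integer $t$, find $t$ pairwise
adjacent vertices. It is W[1]-hard parameterized by $t$~\cite{DF99}.
\textsc{Log-Clique} is the special case $t=\lceil\log n\rceil$, where $n$ is the
number of vertices~\cite{PY96}.
\item \textsc{Biclique}: given a bipartite graph with $n$ vertices on each side
and an integer $t\le n$, find a complete bipartite subgraph with $t$ vertices on
each side. It is NP-complete~\cite[GT24]{GJ79}.
\end{itemize}

\section{Properties of gadgets}\label{sec:properties}

\subsection{Gadgets and digraphs}

A gadget reads two Boolean variables $x,y$ and chooses a 0-1 vector from a set
that depends on them.

\begin{definition}
A {\em gadget family} of dimension $r\ge2$ is a quadruple
$\Z=(Z^{00},Z^{01},Z^{10},Z^{11})$ of nonempty subsets of $\{0,1\}^r$. A {\em
state} is a triple $\sigma=(x,y,z)$ with $z\in Z^{xy}$. Its entries are denoted
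by $x(\sigma)$, $y(\sigma)$, $z(\sigma)$, and its {\em type} is $(x,y)$. We
write $Q$ for the set of states and put $L=|Q|$.
\end{definition}

The family is always fixed, and constants hidden in $O(\cdot)$ may depend on it.
The family $\Z_*$ used for Theorem~\ref{th:main} has dimension 4, and
$z\in Z^{xy}$ holds if and only if
\begin{equation}\label{eq:star}
z=0000\qquad\text{or}\qquad
\bigl(z_1+z_2+z_3\ge2,\quad z_1z_2z_3\le x,\quad\text{and}\quad z_4\le y\bigr).
\end{equation}
It has $4+7+5+9=25$ states.

An instance of the {\em gadget problem} $\gad(\Z)$ has disjoint sets of {\em
left} and {\em right} variables, a weight $a_u\in\nat$ for every variable $u$,
and gadgets numbered $1,\dots,m$. Gadget $e$ has a left end $u_e$, a right end
$v_e$, and a weight vector $w_e\in\nat^r$. A {\em solution} gives a value
$\xi(u)\in\{0,1\}$ to every variable $u$ and a vector
$z_e\in Z^{\xi(u_e)\xi(v_e)}$ to every gadget $e$. Its {\em weight} is
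\[
\sum_u a_u\xi(u)+\sum_{e=1}^m\ang{w_e,z_e},
\]
and the question is whether some solution has a given weight $k$. The {\em size}
$N$ of the instance is 2 plus the number of variables and gadgets plus the sum
of all the $a_u$ and all the entries of the $w_e$. In other words, weights are
written in unary.

We encode $\gad(\Z)$ by a digraph $H_\Z$ with levels $0,\dots,r+1$. Level 0 has
the vertices $(0,0)$ and $(0,1)$, and level $r+1$ has the vertices $(r+1,0)$ and
$(r+1,1)$. For $j\in[r]$, level $j$ has a vertex $(j,\sigma)$ for every
$\sigma\in Q$. The arcs are those of the directed paths
\[
(0,x(\sigma))\to(1,\sigma)\to(2,\sigma)\to\dots\to(r,\sigma)\to(r+1,y(\sigma)),
\qquad\sigma\in Q.
\]
Let
\[
S_\Z=\{(0,1),(r+1,1)\}\cup\{(j,\sigma)\mid j\in[r],\ z(\sigma)_j=1\}.
\]
For $\Z_*$ this digraph has $2+4\cdot25+2=104$ vertices. The {\em count} of a
homomorphism to $H_\Z$ is the number of vertices that it maps into $S_\Z$.

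\begin{lemma}\label{lem:digraph}
Let $\Z$ be a gadget family.
\begin{enumerate}
\item Given a digraph $G$ on $n$ vertices, we can construct $O(n)$ instances of
$\gad(\Z)$ of size $O(n)$ such that the set of counts of homomorphisms
$G\to H_\Z$ can be computed from the sets of weights of their solutions. Both
steps take polynomial time.
\item Given an instance of $\gad(\Z)$ in which all weights and all entries of
weight vectors are positive and every variable is an end of some gadget, we can
construct in polynomial time a digraph $G$ such that the counts of homomorphisms
$G\to H_\Z$ are exactly the weights of solutions.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The counts for $G$ are the sums of one count for each weak component, and
these sums can be found by dynamic programming. So assume that $G$ is weakly
connected. A homomorphism gives every vertex a level in $\{0,\dots,r+1\}$, and
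the level increases by one along every arc. There are at most $r+2$ level
functions with this property, and we treat each of them separately.

Call the weak components of the subgraph induced by levels $1,\dots,r$ {\em
groups}. A homomorphism uses the same state $\sigma$ on all vertices of a group.
Make each group a gadget $e$, and let the $j$-th entry of $w_e$ be the number of
its vertices on level $j$. All level-0 vertices with an arc to the group must be
mapped to $(0,x(\sigma))$. Consider the equivalence relation on level 0
generated by having arcs to a common group. Make each class a left variable,
weighted by its size. The left end of a group is the class that has arcs to it,
or a new variable of weight 0 if there is no such class. Define the right
variables from level $r+1$ in the same way. The homomorphisms with the given
level function now correspond bijectively to the solutions, and counts
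correspond to weights.

2. Replace every variable $u$ by a bag of $a_u$ vertices, and every gadget $e$
by $r$ bags whose sizes are the entries of $w_e$. For each $e$, list the bag of
$u_e$, the $r$ bags of $e$, and the bag of $v_e$ in this order, and add all arcs
from each bag to the next. Every vertex lies on a directed path with $r+2$
vertices, so its level is forced. Since $r\ge2$, the bags of a gadget form a
single group, and the bag of a variable is a single class. Thus the construction
of part~1 returns the given instance.
\end{proof}

\subsection{Additivity}

For $\lambda\in\mathbb{R}^r$, let
$h^{xy}(\lambda)=\max\{\ang{\lambda,z}\mid z\in Z^{xy}\}$.

\begin{definition}
The family $\Z$ is {\em additive} if $h^{00}+h^{11}=h^{01}+h^{10}$.
\end{definition}

Equivalently, the convex hulls $P^{xy}$ of the sets $Z^{xy}$ satisfy
$P^{00}+P^{11}=P^{01}+P^{10}$, where $+$ is the Minkowski sum.
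Examples~\ref{exa:and} and~\ref{exa:triangles} illustrate the definition.

\begin{lemma}\label{lem:star}
The family $\Z_*$ is additive.
\end{lemma}

\begin{proof}
Fix $\lambda$. Let $a^0$ be the largest sum of two of
$\lambda_1,\lambda_2,\lambda_3$, and let
$a^1=\max\{a^0,\lambda_1+\lambda_2+\lambda_3\}$. Let $b^0=0$ and
$b^1=\max\{0,\lambda_4\}$. By~\eqref{eq:star},
$h^{xy}(\lambda)=\max\{0,a^x+b^y\}$. If $a^0=a^1$, then this does not depend on
$x$, and the identity holds. If $a^0<a^1$, then $\lambda_1,\lambda_2,\lambda_3$
are all positive. Hence $a^0>0$ and $h^{xy}(\lambda)=a^x+b^y$ for all $x,y$, and
the identity holds again.
\end{proof}

An {\em affine rule} is a choice of vectors $s^{xy}\in Z^{xy}$ with
$s^{00}+s^{11}=s^{01}+s^{10}$. Such a rule satisfies
\begin{equation}\label{eq:rule}
s^{xy}=s^{00}+x\,(s^{10}-s^{00})+y\,(s^{01}-s^{00}).
\end{equation}
The rule {\em covers} the state $(x,y,z)$ if $s^{xy}=z$. A set of states is {\em
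coherent} if some affine rule covers all of them, and {\em incoherent}
otherwise. A {\em flip} of a state is a different state of the same type.

The next lemma is the only place where the algorithm uses additivity. It says
that states which do not fit a common affine rule can be traded against each
other.

\begin{lemma}\label{lem:trade}
If $\Z$ is additive, then there is a constant $q\ge2$ with the following
property. For every incoherent $B\subseteq Q$ there are states
$\sigma_1,\dots,\sigma_p\in B$, not necessarily distinct, with $2\le p\le q$,
and flips $\sigma'_j$ of $\sigma_j$ such that
\[
\sum_{j=1}^p\bigl(z(\sigma'_j)-z(\sigma_j)\bigr)=0.
\]
In particular, incoherent sets are nonempty.
\end{lemma}

\begin{proof}
Apply Gordan's theorem to the vectors $z(\sigma)-z(\sigma')$, where
$\sigma\in B$ and $\sigma'$ is a flip of $\sigma$. Suppose first that some
$\lambda$ has a positive inner product with all of them. This is an open
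condition, so we may assume that $\ang{\lambda,\cdot}$ is injective on
$\{0,1\}^r$. Let $s^{xy}$ be its unique maximizer on $Z^{xy}$. For all $\mu$ in
a neighborhood of $\lambda$ we have $h^{xy}(\mu)=\ang{\mu,s^{xy}}$, so
additivity gives $s^{00}+s^{11}=s^{01}+s^{10}$. This affine rule covers every
state of $B$, a contradiction.

Hence a nontrivial nonnegative integer combination of the vectors is zero. List
its terms with repetition. There are at least two, because each vector is
nonzero. As there are finitely many sets $B$, their number is bounded by a
constant.
\end{proof}

\subsection{Canonical assignments}\label{sec:canonical}

Fix an additive family $\Z$ and an instance of $\gad(\Z)$ of size $N$. A {\em
partial assignment} $\alpha$ maps a set $\dom\alpha\subseteq[m]$ of gadgets to
states. We do not require that gadgets with a common end agree on it. The {\em
value} of $\alpha$ is $\sum_{e\in\dom\alpha}\ang{w_e,z(\alpha(e))}$. Two partial
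assignments are {\em equivalent} if they have the same domain, the same type at
every gadget, and the same value. We order equivalent assignments
lexicographically: $\alpha'$ is larger than $\alpha$ if, at the first gadget $e$
where they differ, $z(\alpha'(e))$ is lexicographically larger than
$z(\alpha(e))$. An assignment is {\em canonical} if it is the largest in its
equivalence class.

\begin{lemma}\label{lem:hereditary}
Every restriction of a canonical assignment is canonical.
\end{lemma}

\begin{proof}
Replacing a restriction of $\alpha$ by a larger equivalent assignment yields an
assignment that is equivalent to $\alpha$ and larger.
\end{proof}

To apply Lemma~\ref{lem:trade}, we need several gadgets with the same weight
vector. Sets of gadgets with the same total serve equally well. We find them by
a sunflower argument, which goes back to Erd\H{o}s and S\'ark\"ozy~\cite{ES92}.

\begin{lemma}\label{lem:sums}
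Let $q\ge2$ and $\ell=\lceil r\log(N+1)\rceil$. Among any $2q\ell^2$ gadgets
there are $q$ pairwise disjoint nonempty sets $I_1,\dots,I_q$ for which the
vectors $\sum_{e\in I_j}w_e$ are all equal.
\end{lemma}

\begin{proof}
The gadgets have at least $(2q\ell)^\ell$ subsets of size $\ell$. The total
weight vector of a subset lies in $\{0,\dots,N\}^r$, so it has at most $2^\ell$
possible values. Thus at least $(q\ell)^\ell>\ell!\,(q-1)^\ell$ subsets have the
same total. By the sunflower lemma, $q$ of them have a common pairwise
intersection. Remove this intersection from each of them. The remaining sets are
disjoint and have equal totals. They are nonempty, since the original sets are
distinct and of equal size.
\end{proof}

\begin{definition}
A {\em box} $\beta$ maps a set $\dom\beta\subseteq[m]$ of gadgets to incoherent
sets of states. A {\em selection} from $\beta$ is a partial assignment $\alpha$
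with the same domain and with $\alpha(e)\in\beta(e)$ for all $e$ in it. The box
is {\em shattered} if every selection from it is canonical.
\end{definition}

\begin{lemma}\label{lem:shatter}
Every shattered box has fewer than $d:=2^{L+1}q\ell^2=O(\log^2N)$ gadgets in its
domain, where $q$ and $\ell$ are as in Lemmas~\ref{lem:trade}
and~\ref{lem:sums}.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is shattered and $|\dom\beta|\ge d$. Then $2q\ell^2$
gadgets are mapped to the same incoherent set $B$. Take $\sigma_j,\sigma'_j$
($j\in[p]$) for $B$ from Lemma~\ref{lem:trade}. The nonzero vectors
$z(\sigma'_j)-z(\sigma_j)$ add up to zero, so they are not all lexicographically
negative. We may assume that the one with $j=1$ is lexicographically positive.

By Lemma~\ref{lem:sums}, among the gadgets mapped to $B$ there are disjoint
nonempty sets $I_1,\dots,I_p$ with a common total $w$. Number them so that the
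first gadget of their union lies in $I_1$. Let $\alpha$ give state $\sigma_j$ to
all gadgets of $I_j$, and let $\alpha'$ give them state $\sigma'_j$. The two
assignments have the same types, and their values differ by
\[
\sum_{j=1}^p\ang{w,\,z(\sigma'_j)-z(\sigma_j)}=0.
\]
So $\alpha'$ is equivalent to $\alpha$, and it is larger. But $\alpha$ is a
restriction of a selection from $\beta$, so it is canonical by
Lemma~\ref{lem:hereditary}, a contradiction.
\end{proof}

\subsection{Bag sizes}

The next lemma lets one equation act as $c$ counters, however many bags of each
size are available. Numbers with this property are the basis of the reductions
in~\cite[Section~3.4]{BM14}. We use a simpler choice, based on the standard
trick of counting binary digits, that keeps them at $2^{O(c)}$.

\begin{lemma}\label{lem:bags}
For $i\in[c]$, let $\rho_i=c2^c+2^{i-1}$. If $n_1,\dots,n_c\in\nat$ satisfy
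$\sum_i n_i\rho_i=\sum_i\rho_i$, then $n_1=\dots=n_c=1$.
\end{lemma}

\begin{proof}
Put $M=c2^c$, so that $\sum_i\rho_i=cM+2^c-1$. A sum of more than $c$ of the
numbers $\rho_i$ is at least $(c+1)M$, which is too large. A sum of fewer than
$c$ of them is at most $(c-1)(M+2^{c-1})<cM$, which is too small. Hence
$\sum_in_i=c$ and $\sum_in_i2^{i-1}=2^c-1$. If some $n_i\ge2$, then merging two
equal terms writes $2^c-1$ as a sum of $c-1$ powers of two. Such a sum has at
most $c-1$ nonzero binary digits, whereas $2^c-1$ has $c$. So every $n_i$ is at
most 1, and therefore equal to 1.
\end{proof}

\section{Linear constraints}\label{sec:linear}

In this section we prove Theorem~\ref{th:linear}. Recall that $R$ forbids two
variables to be both 1, and that the sum of all values has to be $k$.

\subsection{The algorithm}

The equality constraints partition the variables into bags, and a satisfying
assignment is constant on every bag. Suppose that there is a satisfying
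assignment with sum $k$, and choose one for which the set $I$ of bags with value
1 is as small as possible. We bound $|I|$ by the exchange argument of Eisenbrand
and Shmonin~\cite{ES06}. If $2^{|I|}>n+1$, then two distinct subsets of $I$
contain the same number of variables. After removing their intersection, we
change the bags of one subset to 0 and the bags of the other to 2. This
preserves the sum, violates no constraint, and makes $I$ smaller. Therefore
$|I|\le\log(n+1)$.

The algorithm tries all $n^{O(\log n)}$ sets $I$ of at most this many bags, and
discards those for which some $R$-constraint has both variables in bags of $I$.
The other bags can take the values 0 and 2 freely. Whether the sum $k$ can be
reached is then a subset sum problem with numbers of size $O(n)$, which is
solved by dynamic programming.

\subsection{Hardness}

Let $(G,t)$ be an instance of \textsc{Clique}, and take $\rho_1,\dots,\rho_t$
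from Lemma~\ref{lem:bags}. For every $i\in[t]$ and $u\in V(G)$, introduce a bag
$(i,u)$ of $\rho_i$ variables joined by equality constraints. If $i\ne j$ and
the vertices $u,v$ are equal or nonadjacent, then put an $R$-constraint between
a variable of $(i,u)$ and a variable of $(j,v)$. Let $k=\sum_i\rho_i$.

If $u_1,\dots,u_t$ form a clique, then we give value 1 to the bags $(i,u_i)$ and
value 0 to all others. Conversely, consider a satisfying assignment with sum
$k$, and let $n_i$ be the sum of the values of the bags $(i,u)$ over all $u$.
Lemma~\ref{lem:bags} gives $n_i=1$, so for every $i$ some bag $(i,u_i)$ has
value 1. By the $R$-constraints, $u_1,\dots,u_t$ form a clique.

We have $k=2^{O(t)}$, and the reduction takes time $2^{O(t)}|V(G)|^{O(1)}$. So
it is a parameterized reduction, and it runs in polynomial time on instances of
\textsc{Log-Clique}. This proves Theorem~\ref{th:linear}.

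\section{Total cardinality constraints}\label{sec:total}

The main result of this section is the following classification of the digraphs
$H_\Z$.

\begin{theorem}\label{th:family}
Let $\Z$ be a gadget family.
\begin{enumerate}
\item If $\Z$ is additive, then $\csp(H_\Z;S_\Z)$ can be solved in time
$2^{O(\log^4n)}$.
\item If $\Z$ is not additive, then $\csp(H_\Z;S_\Z)$ is \textup{NP}-complete.
\item For $\Z=\Z_*$, the problem $\csp(H_\Z;S_\Z)$ is \textup{W[1]}-hard
parameterized by $k$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} follows from parts 1 and 3 and Lemma~\ref{lem:star}.
Part~2 is not needed for it, but shows why the gadget has to be additive.

\subsection{The algorithm}

Let $\Z$ be additive. By Lemma~\ref{lem:digraph}(1), it is enough to compute the
set of weights of all solutions of an instance of $\gad(\Z)$ in time
$2^{O(\log^4N)}$.

If we knew an affine rule for every gadget, then the weight would be a linear
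function of the Boolean variables, and dynamic programming would apply. We
therefore go through the gadgets in order and try to predict a rule for each of
them. A prediction may use the states of the earlier gadgets at which we failed,
but nothing else. We show that on a canonical assignment we fail only
polylogarithmically often. As in~\cite{AHHM21}, progress is measured by the
number of objects that are still shattered.

Let $0\le i\le m$, and let $K$ be a partial assignment with
$\dom K\subseteq[i]$. Define $\B_i(K)$ as the set of boxes $\beta$ with
$\dom\beta\subseteq\{i+1,\dots,m\}$ such that $K\cup\alpha$ is canonical for
every selection $\alpha$ from $\beta$. If $K$ is canonical, then $\B_i(K)$
contains the empty box. By Lemma~\ref{lem:hereditary}, all boxes in $\B_i(K)$
are shattered, so Lemma~\ref{lem:shatter} gives
\[
|\B_i(K)|\le M:=(2^Lm+1)^d.
\]
Now let $i\ge1$ and $\dom K\subseteq[i-1]$. For a state $\sigma$, write
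$K+\sigma$ for the extension of $K$ that gives state $\sigma$ to gadget $i$. By
Lemma~\ref{lem:hereditary} and the definition,
\begin{equation}\label{eq:chain}
\B_i(K+\sigma)\subseteq\B_i(K)\subseteq\B_{i-1}(K).
\end{equation}
Put $\varepsilon=1/(2L)$. The set of {\em likely} states for gadget $i$ is
\[
A_i(K)=\bigl\{\sigma\in Q\bigm|\ |\B_i(K+\sigma)|\ge(1-\varepsilon)\,|\B_i(K)|\bigr\}.
\]

\begin{lemma}\label{lem:progress}
If $\sigma\notin A_i(K)$ or $A_i(K)$ is incoherent, then
$|\B_i(K+\sigma)|\le(1-\varepsilon)\,|\B_{i-1}(K)|$.
\end{lemma}

\begin{proof}
If $\sigma\notin A_i(K)$, then this follows from~\eqref{eq:chain}. Suppose that
$A=A_i(K)$ is incoherent. For each of the at most $L$ states $\tau\in A$, the
set $\B_i(K+\tau)$ misses at most an $\varepsilon$ fraction of $\B_i(K)$. Hence
at least half of the boxes in $\B_i(K)$ belong to $\B_i(K+\tau)$ for all
$\tau\in A$. Extend each of these boxes by mapping gadget $i$ to $A$. The
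results are distinct members of $\B_{i-1}(K)\setminus\B_i(K)$. Thus
$|\B_{i-1}(K)|\ge\frac32|\B_i(K)|$, and by~\eqref{eq:chain},
\[
|\B_i(K+\sigma)|\le\tfrac23\,|\B_{i-1}(K)|\le(1-\varepsilon)\,|\B_{i-1}(K)|.\qedhere
\]
\end{proof}

For a partial assignment $K$, let $K_{<i}$ be its restriction to the gadgets
before $i$. Let $\kappa=2L\ln M$, and note that $\kappa=O(\log^3N)$.

\begin{lemma}\label{lem:compress}
Let $\alpha$ be a canonical assignment with domain $[m]$. Then $\alpha$ has a
restriction $K$ to at most $\kappa$ gadgets such that, for every
$i\notin\dom K$, the set $A_i(K_{<i})$ is coherent and contains $\alpha(i)$.
\end{lemma}

\begin{proof}
We define restrictions $K_0,\dots,K_m$ of $\alpha$, starting with the empty one.
If $A_i(K_{i-1})$ is coherent and contains $\alpha(i)$, then let $K_i=K_{i-1}$.
Otherwise let $K_i=K_{i-1}+\alpha(i)$. The assignment $K=K_m$ satisfies
$K_{<i}=K_{i-1}$, so it remains to bound its size.

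Consider the numbers $|\B_i(K_i)|$ for $i=0,\dots,m$. The first is at most $M$.
The last is at least 1, because $K$ is canonical. By~\eqref{eq:chain} they never
increase, and by Lemma~\ref{lem:progress} they are multiplied by at most
$1-\varepsilon$ whenever a gadget is added. Hence
$(1-\varepsilon)^{|\dom K|}M\ge1$, which gives
$|\dom K|\le\varepsilon^{-1}\ln M=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}(1)]
The algorithm tries every partial assignment $K$ with at most $\kappa$ gadgets
in its domain. The types of the states in $K$ prescribe values for the ends of
these gadgets, and we discard $K$ if it prescribes two different values for some
variable. For every $i\notin\dom K$ we compute $A_i(K_{<i})$. If one of these
sets is incoherent, then we discard $K$. Otherwise we choose, for each such $i$,
an affine rule $s_i$ that covers $A_i(K_{<i})$.

Every assignment $\xi$ of the variables that respects the prescribed values now
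determines a solution. A gadget $e\in\dom K$ gets the vector $z(K(e))$, and any
other gadget $e$ gets $s_e^{\xi(u_e)\xi(v_e)}$. By~\eqref{eq:rule}, the weight
of this solution has the form $\gamma_0+\sum_u\gamma_u\xi(u)$, with integer
coefficients of total absolute value $O(N)$. We compute all values of this
function by dynamic programming over the variables. The output is the union of
these sets over all $K$.

Each number in the output is the weight of a solution. Conversely, take a
solution, with values $\xi$ on the variables. Replace its assignment of states
to the gadgets by the equivalent canonical assignment $\alpha$. This changes no
types, so we still have a solution with the same $\xi$ and the same weight. Let
$K$ be the restriction of $\alpha$ given by Lemma~\ref{lem:compress}. It is not
discarded, and $\xi$ respects it. For $i\notin\dom K$, the rule $s_i$ covers
$\alpha(i)$. Thus the solution determined by $K$ and $\xi$ is $\alpha$ itself,
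and its weight is in the output.

It remains to bound the running time. A set $\B_i(K')$ with
$|\dom K'|\le\kappa+1$ is computed by going through the at most $M$ boxes with
fewer than $d$ gadgets, and through the at most $L^d$ selections from each. An
assignment on at most $\kappa+d$ gadgets is tested for being canonical by
comparing it with all assignments on the same domain. Hence the work for one $K$
is $2^{O(\log^3N)}$. There are at most $(Lm+1)^\kappa=2^{O(\log^4N)}$ choices
for $K$.
\end{proof}

\subsection{Hardness}

In both reductions we construct an instance of $\gad(\Z)$ that satisfies the
assumptions of Lemma~\ref{lem:digraph}(2). That lemma turns it into a digraph in
polynomial time, without changing $k$.

\subsubsection{Families that are not additive}

If $\Z$ is not additive, then the gadgets detect pairs of selected variables
even when they all share the same counters. A constant number of counters is
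then enough.

\begin{proof}[Proof of Theorem~\ref{th:family}(2)]
Choose $\lambda$ with $\Delta:=h^{00}+h^{11}-h^{01}-h^{10}\neq0$, where all four
functions are evaluated at $\lambda$. Let $s^{xy}\in Z^{xy}$ satisfy
$\ang{\lambda,s^{xy}}=h^{xy}$. Assume first that $\Delta<0$, and call a variable
{\em selected} if its value is 1.

We reduce from \textsc{Biclique}. The left variables are the $n$ left vertices
and a new variable $u_0$. The right variables are the $n$ right vertices and a
new variable $v_0$. For every left vertex $u$ and right vertex $v$ we introduce
two gadgets. If $u$ and $v$ are nonadjacent, then their ends are $(u,v)$ and
$(u_0,v_0)$. If $u$ and $v$ are adjacent, then their ends are $(u,v_0)$ and
$(u_0,v)$. There are $2n^2$ gadgets, and every vertex is an end of exactly $n$
of them.

Let $b=2n^2+1$. The left vertices, the right vertices, $u_0$, and $v_0$ get the
weights $1$, $b$, $b^2$, and $b^3$, respectively. Every gadget gets the weight
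vector $(b^4,\dots,b^{r+3})$. No carries occur in base $b$, so we can choose $k$
such that a solution has weight $k$ if and only if it selects exactly $t$
vertices on each side, selects neither $u_0$ nor $v_0$, and satisfies
\[
\sum_e z_e=g:=tn\,s^{10}+tn\,s^{01}+(2n^2-2tn)\,s^{00}.
\]
If we select the vertices of a biclique, then no gadget has both ends selected.
There are $tn$ gadgets of type $(1,0)$ and $tn$ of type $(0,1)$. Giving the
vector $s^{xy}$ to every gadget of type $(x,y)$ yields the sum $g$.

Conversely, take a solution of weight $k$, and let $p$ be the number of gadgets
of type $(1,1)$. Then the types $(1,0)$ and $(0,1)$ occur $tn-p$ times each, and
type $(0,0)$ occurs $2n^2-2tn+p$ times. A gadget of type $(x,y)$ has
$\ang{\lambda,z_e}\le h^{xy}$, and summing gives
$\ang{\lambda,g}\le\ang{\lambda,g}+p\Delta$. Thus $p=0$, and the selected
vertices form a biclique.

If $\Delta>0$, then we exchange the roles of 0 and 1 on the right variables,
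which changes the sign of $\Delta$. A right variable is now selected if its
value is 0. The digits of $k$ at $b$ and $b^3$ become $n-t$ and $1$, and the
rest of the proof is unchanged.
\end{proof}

\subsubsection{The family $\Z_*$}

The vector $1111$ is available only if both ends of the gadget are 1. Moreover,
it is not a sum of other available vectors. By~\eqref{eq:star}, two nonzero
vectors contribute at least 4 to the first three coordinates, so:
\begin{equation}\label{eq:atom}
\text{if vectors from the sets $Z^{xy}$ add up to $1111$, then one of them is $1111$.}
\end{equation}
The corresponding statement for $2222$ is false (Example~\ref{exa:bulk}). Each
use of~\eqref{eq:atom} therefore needs its own counters, and
Lemma~\ref{lem:bags} supplies them.

\begin{proof}[Proof of Theorem~\ref{th:family}(3)]
Let $(G,t)$ be an instance of \textsc{Clique}. For every $i\in[t]$ and
$u\in V(G)$, introduce a left variable $X_{i,u}$ and a right variable $Y_{i,u}$.
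Introduce a gadget with ends $X_{i,u}$ and $Y_{j,v}$ if $i=j$ and $u=v$, or if
$i\ne j$ and $uv\in E(G)$. We call $(i,j)$ the {\em class} of this gadget. Every
variable is an end of some gadget.

Take the $c=2t+4t^2$ numbers of Lemma~\ref{lem:bags} and name them $\rho^X_i$,
$\rho^Y_j$, and $\rho_{i,j,p}$, for $i,j\in[t]$ and $p\in[4]$. Give $X_{i,u}$
the weight $\rho^X_i$ and $Y_{j,v}$ the weight $\rho^Y_j$. Give every gadget of
class $(i,j)$ the weight vector $(\rho_{i,j,1},\dots,\rho_{i,j,4})$. Let $k$ be
the sum of the $c$ numbers.

Suppose that $u_1,\dots,u_t$ form a clique. Set the variables $X_{i,u_i}$ and
$Y_{i,u_i}$ to 1 and all others to 0. Every class contains exactly one gadget
with both ends equal to 1. Give these gadgets the vector $1111$ and all others
the vector $0000$. This is a solution of weight $k$.

Conversely, take a solution of weight $k$. By Lemma~\ref{lem:bags}, each of the
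$c$ numbers contributes to the weight exactly once. So for every $i$ there are
unique vertices $u_i$ and $v_i$ for which $X_{i,u_i}$ and $Y_{i,v_i}$ have value
1, and in every class the vectors of the gadgets add up to $1111$.
By~\eqref{eq:atom}, class $(i,j)$ contains a gadget with vector $1111$. Both of
its ends have value 1, so they are $X_{i,u_i}$ and $Y_{j,v_j}$. For $i=j$ this
shows that $u_i=v_i$. For $i\ne j$ it then shows that $u_iu_j\in E(G)$. Hence
$u_1,\dots,u_t$ form a clique.

Finally, $k=2^{O(t^2)}$, and the instance is constructed in time
$2^{O(t^2)}|V(G)|^{O(1)}$. So this is a parameterized reduction.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{exa:problems}\rm
For $D=\{0,1\}$ and $S=\{1\}$, the problem $\csp(\Gamma;S)$ is the problem
\textsc{$k$-Ones} of~\cite{CSS10}. For $S=D\setminus\{0\}$, it is the CSP with a
size constraint of~\cite{BM14}. From this point of view, $\csp(\Gamma;S)$ is a
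size constraint with several free values. For instance, let $H$ be the complete
graph on $\{1,2,3,4\}$ and let $S=\{1,2\}$. Then $\csp(H;S)$ asks whether the
vertices of a graph can be split into $k$ and $n-k$ vertices so that both parts
induce bipartite graphs.
\end{example}

\begin{example}\label{exa:and}\rm
Let $Z^{11}=\{00,11\}$, and let the other three sets be $\{00\}$. This is the
most direct way of letting a gadget test that both its ends are 1. For
$\lambda=(1,1)$ we have $h^{11}=2$ and $h^{00}=h^{01}=h^{10}=0$. The family is
not additive, and the problem is NP-complete by Theorem~\ref{th:family}(2).
\end{example}

\begin{example}\label{exa:triangles}\rm
The family $Z^{xy}=\{z\in\{0,1\}^2\mid z_1\le x,\ z_2\le y\}$ is additive,
because the two coordinates are independent. Not all additive families are
products. Let
\[
Z^{00}=\{00,11\},\quad Z^{10}=\{00,10,11\},\quad Z^{01}=\{00,01,11\},\quad
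Z^{11}=\{0,1\}^2.
\]
Since $10+01=00+11$, for any $\lambda$ at most one of the vectors $10$ and $01$
is strictly better than both $00$ and $11$. Hence $h^{xy}(\lambda)$ depends on
at most one of $x$ and $y$, and the family is additive. Geometrically, the same
hexagon is the sum of two triangles and the sum of a square and its diagonal.
\end{example}

\begin{example}\label{exa:bulk}\rm
In $\Z_*$ we have
\[
1111+1111=1101+1011+0110,
\]
and all three vectors on the right belong to $Z^{01}$. So if a class of gadgets
has to contribute $2222$, then it can do so with no left end equal to 1, and the
test behind~\eqref{eq:atom} is lost. The reduction of
Theorem~\ref{th:family}(3) avoids this by giving every test its own counters.
With weights of polynomial size, Lemma~\ref{lem:bags} provides only $O(\log n)$
of them.
\end{example}

\end{document}
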